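\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[Theta series, the Cayley operator and the secrecy function]{Theta series of degree two, the Cayley operator and the secrecy function of unimodular lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the action of the Cayley operator on the $n$-th root of the theta series of degree two of a lattice of rank $n$. As a consequence we obtain, for every unimodular lattice, a local and an averaged analogue in degree two of the conjecture of Belfiore and Sol\'e. We also derive a sharp functional inequality for the ordinary theta series of a lattice with irreducible automorphism group. The conjecture itself, which concerns degree one, is not proved here.
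\end{abstract}
\maketitle

\section{Introduction}
The comparison of the theta series $\vartheta(L,s)=\sum_{x\in L}e^{-\pi s|x|^2}$ of a unimodular lattice $L$ of rank $n$ with that of $\Z^n$ is the subject of two conjectures. According to Regev and Stephens-Davidowitz \cite{RSD2} the quotient
$$\Xi(L,s)=\vartheta(\Z^n,s)/\vartheta(L,s)\qquad(s>0),$$
called the secrecy function, should be at least $1$. According to Belfiore and Sol\'e \cite{BS} it should attain its maximum at the fixed point of its symmetry $s\mapsto 1/s$.

The first conjecture has been proved by Kominers for unimodular lattices of rank at most $32$ \cite{Ko}. The second has been verified by Ernvall-Hyt\"onen for the known extremal even unimodular lattices \cite{EH}; see \cite{SDS} for recent work and further references. The usual method is to write $1/\Xi$ as a polynomial of degree at most $n/8$ in a modular function. It requires information on the coefficients of this polynomial and therefore applies to small ranks or to special families.

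In this note we use instead a differential inequality for the Siegel theta series of degree two, which needs no such information. The secrecy function $\Xi^{(2)}(L,Y)$ of degree two is a function of a positive definite binary form $Y$. It has the symmetry $Y\mapsto Y/\det Y$, whose fixed points form the hyperbolic plane $\det Y=1$.

We show in Section 5, for every unimodular lattice of every rank, that a local maximum of $\Xi^{(2)}$ on this plane is a local maximum on the whole cone of binary forms, except possibly when the entire Hessian vanishes. We also show that the second derivative of $(\Xi^{(2)})^{-1/n}$ across the plane has a positive weighted average, unless $L\cong\Z^n$.

In Section 6 we integrate the differential inequality for lattices with irreducible automorphism group, which need not be integral. With $\varphi(s)=\vartheta(L,s)^{1/n}-1$ the result is
$$\varphi(a)\varphi(b)\ \ge\ 2\sum_{\substack{p,q\ge1\\ \gcd(p,q)=1}}\varphi(ap^2+bq^2),$$
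with equality only for lattices similar to $\Z^n$.

These results appear to be new, but they fall short of settling either conjecture; Remark \ref{rem:limits} explains where the method stops. The positivity on which they rest (Lemma \ref{lem:kappa}) is not new. It comes from the classical duplication formula for theta functions, whose use for inequalities between fourth moments of Gaussian measures on lattices is due to Regev and Stephens-Davidowitz \cite{RSD1}. Our contribution is to apply it to the $2\times2$ minors of a pair of lattice vectors.

\section{Preliminaries}
Let $L$ be a lattice of full rank in the Euclidean space $\R^n$, with scalar product $(x,y)$. Vectors are columns. We call $L$ unimodular if it equals its dual lattice. For a real matrix $M$ we write $\|M\|^2=\tr(MM^t)$, and for $M$ of size $n\times n$ we put $M_0=M-\frac1n(\tr M)1_n$.

Let $\PP$ be the cone of positive definite matrices
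$$Y=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad Y[p,q]=ap^2+2cpq+bq^2,$$
and let $\PP_1$ be the surface $\det Y=1$. We write the elements of $L^2$ as $n\times2$ matrices $X$ with columns $x,y$. The theta series of degree two, restricted to purely imaginary arguments, is
$$\vartheta^{(2)}(L,Y)=\sum_{X\in L^2}e^{-\pi\tr(XYX^t)}=\sum_{x,y\in L}e^{-\pi(a|x|^2+2c(x,y)+b|y|^2)}.$$
It is real analytic and invariant under $GL_2(\Z)$, and for $c=0$ it equals $\vartheta(L,a)\vartheta(L,b)$. We put
$$u_L(Y)=\vartheta^{(2)}(L,Y)^{1/n}.$$
Thus $u_{\Z^n}=u_\Z=\sum_{p,q\in\Z}e^{-\pi Y[p,q]}$.

The Cayley operator is
$$D=\frac{\partial^2}{\partial a\,\partial b}-\frac14\frac{\partial^2}{\partial c^2}.$$
It annihilates every function of the form $f(Y[p,q])$, so that $Du_\Z=0$. In the coordinates $a=\lambda_0+\lambda_1$, $b=\lambda_0-\lambda_1$, $c=\lambda_2$ the operator $4D$ is the wave operator $\partial_0^2-\partial_1^2-\partial_2^2$, and $\det Y=\lambda_0^2-\lambda_1^2-\lambda_2^2$.

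For $z=\xi+i\eta$ in the upper half plane $\HH$ define $Y_z\in\PP_1$ by $Y_z[p,q]=|pz+q|^2/\eta$. This is the usual isometry of $\HH$ with the hyperboloid $\PP_1$. In the coordinates $Y=e^tY_z$ the wave operator takes its polar form
\begin{equation}\label{eq:polar}
4D=e^{-2t}\Bigl(\frac{\partial^2}{\partial t^2}+\frac{\partial}{\partial t}-\Delta\Bigr).
\end{equation}
Here and below $\Delta=\eta^2(\partial_\xi^2+\partial_\eta^2)$, the gradient $\nabla$, the divergence $\dv$ and the measure $d\mu$ refer to the hyperbolic metric.

Finally we recall the fundamental solution of the wave equation in two space dimensions (see \cite{Ri}). If $v$ is a smooth function with compact support on the space of real symmetric $2\times2$ matrices, then
\begin{equation}\label{eq:riesz}
v(Y)=\frac1\pi\int_{\PP}(Dv)(Y+Z)\,(\det Z)^{-1/2}\,dZ,
\end{equation}
where $dZ$ is Lebesgue measure in the three entries of $Z$. The kernel is positive and locally integrable.

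\section{Gaussian measures and classes modulo 2}
Let $\Lambda$ be a lattice in a real vector space with a positive definite quadratic form $Q$. The Gaussian measure on $\Lambda$ is the probability measure proportional to $e^{-\pi Q}$. Let $X,X'$ be independent random vectors with this distribution and put
$$U=X+X',\qquad V=X-X'.$$
For $\gamma\in\Lambda/2\Lambda$ let $p_\gamma>0$ be the probability that $U\in\gamma$. Let $\E_\gamma$ denote the expectation for the probability measure on $\gamma$ proportional to $e^{-\pi Q/2}$.

For an arbitrary real quadratic form $f$, with symmetric bilinear form normalized by $f(X,X)=f(X)$, we put
$$\kappa(f)=\Var f(X)-2\,\E f(X,X')^2 .$$
The following lemma is a form of the fourth moment inequality of \cite{RSD1}. We include the proof since we need the case of equality.

\begin{lemma}\label{lem:kappa}
Given that $U\in\gamma$, the vectors $U$ and $V$ are independent and both have the distribution defining $\E_\gamma$. Moreover
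$$\kappa(f)=\frac12\sum_{\gamma\in\Lambda/2\Lambda}p_\gamma\bigl(\E_\gamma f-2\,\E f(X)\bigr)^2 .$$
In particular $\kappa(f)\ge0$, with equality if and only if $\E_\gamma f$ is independent of $\gamma$.
\end{lemma}

\begin{proof}
The map $(X,X')\mapsto(U,V)$ is a bijection of $\Lambda^2$ onto the union of the sets $\gamma\times\gamma$, and $Q(X)+Q(X')=\frac12(Q(U)+Q(V))$. This proves the first assertion. It follows that
$$\sum_\gamma p_\gamma\,\E_\gamma f=\E f(U)=2\,\E f(X),\qquad \sum_\gamma p_\gamma(\E_\gamma f)^2=\E\bigl(f(U)f(V)\bigr).$$
Since $f(U)f(V)=(f(X)+f(X'))^2-4f(X,X')^2$, the last expectation equals $4(\E f(X))^2+2\kappa(f)$. This gives the formula.
\end{proof}

For a class $\gamma\in L/2L$ and $Q(x)=|x|^2$ we write $M_\gamma=\E_\gamma(xx^t)$.

\begin{lemma}\label{lem:split}
If the matrices $M_\gamma$ $(\gamma\in L/2L)$ commute with each other, then $L$ is an orthogonal sum of lattices of rank one.
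\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which all $M_\gamma$ are diagonal. Take $\Lambda=L$ and put $\phi(w)=\E e^{(w,X)}$ for $w\in\R^n$. For $i\ne j$ the first assertion of Lemma \ref{lem:kappa} gives
$$2(\phi\,\partial_i\partial_j\phi-\partial_i\phi\,\partial_j\phi)=\E\bigl(V_iV_je^{(w,U)}\bigr)=\sum_\gamma p_\gamma\,(M_\gamma)_{ij}\,\E_\gamma e^{(w,\cdot)}=0 .$$
Hence $\log\phi$ is a sum of functions of one coordinate each, so the coordinates of $X$ are independent. The support $L$ of the distribution of $X$ is therefore the product of its projections to the coordinate axes.
\end{proof}

\section{Action of the Cayley operator on theta series}
Fix $Y\in\PP$. We apply Section 3 to $\Lambda=L^2$ with $Q(X)=\tr(XYX^t)$, and we put
$$A=\E(xx^t),\qquad B=\E(yy^t),\qquad \E(xy^t)=S+T,$$
with $S$ symmetric and $T$ alternating. We need two further quantities:
$$N(Y)=\E(XYX^t)=aA+2cS+bB,\qquad P(Y)=\sum_{i<j}\kappa(x_iy_j-x_jy_i).$$
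Both are real analytic functions of $Y$, and $P\ge0$ by Lemma \ref{lem:kappa}.

\begin{theorem}\label{thm:cayley}
For every lattice $L$ of rank $n$ and every $Y\in\PP$ one has
\begin{equation}\label{eq:main}
Du_L=\frac{\pi^2u_L}{n}\Bigl(P+3\|T\|^2-\tr(A_0B_0-S_0^2)\Bigr).
\end{equation}
At every point $Y$ at which $N(Y)$ is a scalar matrix one has
\begin{equation}\label{eq:ineq}
Du_L\ \ge\ \frac{\pi^2}{n}\,u_LP\ \ge\ 0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $F=\log\vartheta^{(2)}(L,Y)$. Differentiating the series we obtain
$$F_a=-\pi\tr A,\qquad F_b=-\pi\tr B,\qquad F_c=-2\pi\tr S,$$
$$DF=\pi^2\bigl(\Cov(|x|^2,|y|^2)-\Var\,(x,y)\bigr).$$

The forms $f_{ij}=x_iy_j-x_jy_i$ $(i<j)$ are the coordinates of $x\wedge y$, and the associated bilinear forms are the coordinates of $\frac12(x\wedge y'+x'\wedge y)$. Therefore
$$\sum_{i<j}\Var f_{ij}=\E\bigl(|x|^2|y|^2-(x,y)^2\bigr)-2\|T\|^2$$
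and
$$2\sum_{i<j}\E f_{ij}(X,X')^2=\E|x\wedge y'|^2+\E(x\wedge y',x'\wedge y).$$
By the independence of $X$ and $X'$ the two terms on the right are
\begin{align*}
\E|x\wedge y'|^2&=\tr A\,\tr B-\tr(AB),\\
\E\bigl((x,x')(y,y')-(x,y)(x',y')\bigr)&=\|S\|^2+\|T\|^2-(\tr S)^2 .
\end{align*}
Subtracting, we find
$$P=\pi^{-2}DF+\tr(AB-S^2)-3\|T\|^2 .$$
Now $u_L=e^{F/n}$, so that
$$Du_L=\frac{u_L}{n}\Bigl(DF+\frac1n\bigl(F_aF_b-\tfrac14F_c^2\bigr)\Bigr)=\frac{u_L}{n}\Bigl(DF+\frac{\pi^2}{n}\bigl(\tr A\,\tr B-(\tr S)^2\bigr)\Bigr).$$
The last two formulas give (\ref{eq:main}).

Assume that $N(Y)$ is scalar, that is, $aA_0+2cS_0+bB_0=0$. For $1\le i,j\le n$ put
$$Z_{ij}=\begin{pmatrix}(A_0)_{ij}&(S_0)_{ij}\\(S_0)_{ij}&(B_0)_{ij}\end{pmatrix}.$$
Then $\tr(YZ_{ij})=0$. Since $Y$ is positive definite, $Z_{ij}$ cannot be definite, and so $\det Z_{ij}\le0$. Hence $\tr(A_0B_0-S_0^2)=\sum_{i,j}\det Z_{ij}\le0$, which proves (\ref{eq:ineq}).
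\end{proof}

\begin{proposition}\label{prop:rigid}
If $P$ vanishes identically on $\PP_1$, then $L$ is an orthogonal sum of lattices of rank one.
\end{proposition}

\begin{proof}
Consider the curve $a=1$, $b=1+c^2$ in $\PP_1$. For $\gamma,\delta\in L/2L$ let $C_{\gamma\delta}(c)$ be the matrix $\E_{(\gamma,\delta)}(xy^t)$ at the point with parameter $c$. By Lemma \ref{lem:kappa} and our assumption, $C_{\gamma\delta}(c)-C_{\gamma\delta}(c)^t$ does not depend on $(\gamma,\delta)$.

For $c=0$ the measure on $\gamma\times\delta$ is a product of two measures that are invariant under change of sign. Differentiation therefore gives
$$C_{\gamma\delta}'(0)=-\pi\,\E_{(\gamma,\delta)}\bigl(xx^t\,yy^t\bigr)=-\pi M_\gamma M_\delta .$$
So $M_\gamma M_\delta-M_\delta M_\gamma$ does not depend on $(\gamma,\delta)$. It vanishes for $\gamma=\delta$, hence always, and Lemma \ref{lem:split} applies.
\end{proof}

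\section{The secrecy function of degree two}
In this section $L$ is unimodular. We put
$$\Xi^{(2)}(L,Y)=\frac{\vartheta^{(2)}(\Z^n,Y)}{\vartheta^{(2)}(L,Y)},\qquad \rho(t,z)=\Xi^{(2)}(L,e^tY_z)^{-1/n}=\frac{u_L(e^tY_z)}{u_\Z(e^tY_z)},$$
and we use the weight
$$\omega(z)=u_\Z(Y_z)^2=\Bigl(\sum_{p,q\in\Z}e^{-\pi|pz+q|^2/\eta}\Bigr)^2,$$
which does not depend on $L$. Maxima of $\Xi^{(2)}$ are minima of $\rho$.

\begin{theorem}\label{thm:secrecy}
Let $L$ be a unimodular lattice of rank $n$.
\begin{itemize}
\item[(1)] On $t=0$ one has $\rho_t=0$ and
$$\omega\,\rho_{tt}\ \ge\ \dv(\omega\nabla\rho).$$
\item[(2)] Let $Y$ be a local maximum of the restriction of $\Xi^{(2)}(L,\cdot)$ to $\PP_1$. Then $Y$ is a critical point of $\Xi^{(2)}(L,\cdot)$ on $\PP$ with negative semidefinite Hessian. If this Hessian is not the zero matrix, then $Y$ is a local maximum on $\PP$.
\item[(3)] The integral
$$\int_{SL_2(\Z)\backslash\HH}\rho_{tt}(0,z)\,\omega(z)\,d\mu(z)$$
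converges absolutely and is non-negative. It is zero if and only if $L\cong\Z^n$.
\end{itemize}
\end{theorem}

We need two lemmas for the proof. The first shows that on $\PP_1$ the hypothesis of (\ref{eq:ineq}) holds without any assumption on the automorphisms of $L$.

\begin{lemma}\label{lem:selfdual}
One has $\rho(-t,z)=\rho(t,z)$, and $N(Y)=\frac1{2\pi}1_n$ for all $Y\in\PP_1$.
\end{lemma}

\begin{proof}
For a positive definite symmetric $n\times n$ matrix $G$ put
$$\Theta(G,Y)=\sum_{X\in L^2}e^{-\pi\tr(GXYX^t)} .$$
We have $Y^{-1}=J^tYJ/\det Y$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in GL_2(\Z)$. Poisson summation over the self-dual lattice $L^2$ therefore gives
$$\Theta(G,Y)=(\det G)^{-1}(\det Y)^{-n/2}\,\Theta(G^{-1},Y/\det Y).$$
Taking $G=1_n$, for both $L$ and $\Z^n$, we obtain the first assertion.

Now let $\det Y=1$ and $G=1_n+\varepsilon R$ with $R$ symmetric. The logarithmic derivative at $\varepsilon=0$ gives $-\pi\tr(RN)=-\tr R+\pi\tr(RN)$. Since $R$ is arbitrary, $2\pi N=1_n$.
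\end{proof}

\begin{lemma}\label{lem:cusp}
There is an $\varepsilon>0$ such that, for $|t|\le1$ and $\eta\to\infty$, the function $\rho-1$ and its derivatives of order at most two in $t,\xi,\eta$ are $O(e^{-\varepsilon\eta})$. Moreover $\omega=O(\eta)$.
\end{lemma}

\begin{proof}
We have $\tr(XY_zX^t)=\eta|x|^2+|y+\xi x|^2/\eta$. Poisson summation in $y$ gives
$$\vartheta^{(2)}(L,e^tY_z)=(\eta e^{-t})^{n/2}\sum_{x,w\in L}\exp\Bigl(-\pi\eta\bigl(e^t|x|^2+e^{-t}|w|^2\bigr)+2\pi i\xi(x,w)\Bigr).$$
The factor in front of the sum is the same for $L$ and $\Z^n$. The term with $x=w=0$ is $1$, and the sum of the other terms decays exponentially in $\eta$ together with its derivatives. This proves the first estimate. The case $L=\Z$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:secrecy}]
(1) By Lemma \ref{lem:selfdual} we have $\rho_t=0$ on $t=0$. Insert $u_L=\rho\,u_\Z$ into (\ref{eq:polar}) and use $Du_\Z=0$. On $t=0$ this gives
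$$4Du_L=u_\Z\,\rho_{tt}-u_\Z\,\Delta\rho-2\,\langle\nabla u_\Z,\nabla\rho\rangle .$$
We multiply by $u_\Z$ and apply (\ref{eq:ineq}), as Lemma \ref{lem:selfdual} allows. The result is
\begin{equation}\label{eq:slice}
\omega\,\rho_{tt}-\dv(\omega\nabla\rho)=4u_\Z\,Du_L\ \ge\ \frac{4\pi^2}{n}\,u_\Z u_LP\ \ge\ 0 .
\end{equation}

(2) Let $Y=Y_{z_0}$, so that $z_0$ is a local minimum of $\rho(0,\cdot)$. Since $\rho_t$ vanishes identically on $t=0$, the point $(0,z_0)$ is critical and the mixed derivatives in $t$ and $z$ vanish there. The Hessian in $z$ is positive semidefinite, and (1) gives $\rho_{tt}\ge\Delta\rho\ge0$. Hence the full Hessian of $\rho$ is positive semidefinite.

If it is not zero, the same inequalities force $\rho_{tt}(0,z_0)>0$. Then $\rho_{tt}>0$ in a neighbourhood, and for $(t,z)$ close to $(0,z_0)$ we get
$$\rho(t,z)\ge\rho(0,z)\ge\rho(0,z_0).$$

(3) By Lemma \ref{lem:cusp} both terms on the left of (\ref{eq:slice}) are integrable over $SL_2(\Z)\backslash\HH$. The vector field $\omega\nabla\rho$ is invariant under $SL_2(\Z)$, and by the same lemma its flux through the horocycle at height $\eta$ tends to zero as $\eta\to\infty$. So its divergence has integral zero, and the inequality follows from (\ref{eq:slice}).

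In the case of equality $P$ vanishes on $\PP_1$. By Proposition \ref{prop:rigid} the unimodular lattice $L$ is then an orthogonal sum of lattices of rank one, that is, $L\cong\Z^n$. Conversely, $\rho=1$ for $L=\Z^n$.
\end{proof}

\begin{corollary}
If $\Xi(L,s)>1$ for some $s>0$, then $\Xi^{(2)}(L,\cdot)$ attains its supremum over $\PP_1$. Every point where it does so is a critical point on $\PP$ with negative semidefinite Hessian.
\end{corollary}

\begin{proof}
At the diagonal matrix with entries $s$ and $1/s$ the function has the value $\Xi(L,s)^2>1$, and it tends to $1$ in the cusp by Lemma \ref{lem:cusp}. So the supremum is attained, and Theorem \ref{thm:secrecy} (2) applies.
\end{proof}

\section{A functional inequality in degree one}
We drop the assumption that $L$ is integral. Instead we assume that the group $O(L)$ of isometries of $L$ acts irreducibly on $\R^n$. The symmetric matrix $N(Y)$ commutes with $O(L)$, so its eigenspaces are invariant and it is scalar. Thus (\ref{eq:ineq}) holds on all of $\PP$.

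\begin{theorem}\label{thm:functional}
Let $L$ be a lattice of rank $n$ such that $O(L)$ acts irreducibly on $\R^n$, and put $\varphi(s)=\vartheta(L,s)^{1/n}-1$. Then for all $Y\in\PP$ one has
\begin{equation}\label{eq:ridge}
\vartheta^{(2)}(L,Y)^{1/n}\ \ge\ 1+\sum_{m}\varphi(Y[m]),
\end{equation}
where $m$ runs through the primitive vectors of $\Z^2$ modulo sign. In particular, for all $a,b>0$,
\begin{equation}\label{eq:functional}
\varphi(a)\varphi(b)\ \ge\ 2\sum_{\substack{p,q\ge1\\ \gcd(p,q)=1}}\varphi(ap^2+bq^2).
\end{equation}
If $L$ is similar to $\Z^n$, both inequalities are identities. Otherwise both are strict everywhere.
\end{theorem}

Let $v(Y)$ denote the left side of (\ref{eq:ridge}) minus its right side. The function $u_L-1$ does not decay along the rational boundary rays of the cone. The subtraction of the sum over $m$ repairs this.

\begin{lemma}\label{lem:decay}
For each $Y^*\in\PP$ there is an $\varepsilon>0$ such that $v$ and its derivatives of order at most two are $O\bigl(\exp(-\varepsilon\sqrt{\tr Y})\bigr)$ on the set $Y\ge Y^*$.
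\end{lemma}

\begin{proof}
All constants may depend on $L$ and $Y^*$. Given $Y\ge Y^*$, choose a Minkowski reduced basis $m_1,m_2$ of $\Z^2$ for $Y$, and keep it fixed when differentiating at this point. Put $\mu_i=Y[m_i]$. The smaller eigenvalue of $Y$ is bounded below, so
$$\mu_2\ge\sqrt{\det Y}\gg\sqrt{\tr Y}.$$
It is therefore enough to prove a bound $O(e^{-\varepsilon\mu_2})$.

Write $\vartheta^{(2)}(L,Y)=\theta+R$, where $\theta=\vartheta(L,Y[m_1])$ is the contribution of the matrices $X=xm_1^t$ with $x\in L$. Every other $X\in L^2$ has the form $xm_1^t+ym_2^t$ with $y\neq0$. In the reduced basis $Y\ge\frac12\operatorname{diag}(\mu_1,\mu_2)$, so such an $X$ satisfies $\tr(XYX^t)\gg\mu_2$. Splitting the exponent into two halves we get
$$e^{-\pi\tr(XYX^t)}\le e^{-\varepsilon\mu_2}\,e^{-\frac\pi2\tr(XY^*X^t)} .$$
Differentiation only introduces polynomials in $X$. Hence $R$ and its derivatives of order at most two are $O(e^{-\varepsilon\mu_2})$.

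The function $\theta\ge1$ is a subsum of the theta series, so it is bounded together with its derivatives of order at most two. Therefore
$$u_L(Y)-1-\varphi(Y[m_1])=(\theta+R)^{1/n}-\theta^{1/n}$$
satisfies the required bounds.

Finally, every primitive $m\ne\pm m_1$ has $Y[m]\ge\frac12(\mu_2+Y^*[m])$. Since $\varphi,\varphi',\varphi''$ decay exponentially, the sum of the remaining terms $\varphi(Y[m])$ satisfies the same bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functional}]
Fix $Y\in\PP$. The integral in (\ref{eq:riesz}) only involves the values of $v$ near the closure of $Y+\PP$. We cut off $v$ smoothly near the boundary of $\PP$, outside this set, and at a large value of the trace. By Lemma \ref{lem:decay} the error caused by the second cutoff tends to zero, so (\ref{eq:riesz}) holds for our function $v$.

Since $D$ annihilates each $\varphi(Y[m])$, we have $Dv=Du_L$. From (\ref{eq:ineq}) we obtain
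$$v(Y)\ \ge\ \frac{\pi}{n}\int_\PP (u_LP)(Y+Z)\,(\det Z)^{-1/2}\,dZ\ \ge\ 0,$$
which is (\ref{eq:ridge}).

For $Y=\operatorname{diag}(a,b)$ the left side of (\ref{eq:ridge}) is $(1+\varphi(a))(1+\varphi(b))$. The vectors $(1,0)$ and $(0,1)$ contribute $\varphi(a)+\varphi(b)$ to the right side, and the vectors $(p,\pm q)$ contribute the sum in (\ref{eq:functional}). This proves (\ref{eq:functional}).

If $v(Y)=0$ for some $Y$, then $P$ vanishes on $Y+\PP$, and hence on $\PP$ by analyticity. By Proposition \ref{prop:rigid} the lattice $L$ has an orthogonal basis. The span of the minimal vectors is invariant under $O(L)$, so all basis vectors have the same length, and $L$ is similar to $\Z^n$.

Conversely, for $L=r\Z^n$ we have $u_L(Y)=\sum_{m\in\Z^2}e^{-\pi r^2Y[m]}$. Sorting the non-zero vectors of $\Z^2$ by the line they span gives equality in (\ref{eq:ridge}).
\end{proof}

\begin{remark}\label{rem:limits}
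a) The function $P$ vanishes on the diagonal matrices for every lattice, because $\E_{(\gamma,\delta)}(xy^t)=0$ there. At $Y=1_2$, which corresponds to $s=1$, Theorem \ref{thm:secrecy} (1) therefore reduces to an identity. It does not show that $s=1$ is even a local maximum of $\Xi(L,s)$. We also do not know whether the supremum of $\Xi^{(2)}(L,\cdot)$ over $\PP$ is attained on $\PP_1$.

b) The hypothesis on $O(L)$ in Theorem \ref{thm:functional} cannot simply be omitted. For $L=\Z\perp2\Z$ one has $\varphi(s)\sim e^{-\pi s}$ as $s\to\infty$, so (\ref{eq:functional}) fails for large $a=b$. For a general unimodular lattice we have no control over the sign of $\tr(A_0B_0-S_0^2)$ in (\ref{eq:main}) outside $\PP_1$. This is the reason why the results of Section 5 concern only this surface.
\end{remark}

\end{document}
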